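\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Fragmentation in dynamic spectrum allocation]
{Ergodicity and the quadratic law for fragmentation in dynamic spectrum allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the process of Coffman, Robert, Simatos, Tarumi and Zussman, in which requests of size uniform on $(0,\al]$ are stored in the gaps of the unit interval, in as many pieces as needed, and leave after exponential times. We show that the mean number of pieces is of exact order $\al^{-2}$ for every order of scanning the gaps that ignores the size of the request. For the linear, circular and largest-first scans we prove that the stationary law is unique and attracts exponentially fast for all $\al\le 1/2$, the range in which the interval never empties. For the linear scan we prove a law of large numbers for the number of pieces as $\al\to0$.
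\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix $0<\al\le1/2$. An infinite queue of \emph{requests}, with independent sizes $U_1,U_2,\ldots$ uniform on $(0,\al]$, waits for room in the \emph{spectrum} $[0,1)$. The request at the head of the queue is served as soon as the measure $h$ of the free part of the spectrum is at least its size. It then becomes a \emph{channel}, which is a finite union of intervals $[a,b)$. Every channel departs at rate one, and its territory becomes free.

The components of the channels are called \emph{fragments}, and those of the free set are called \emph{gaps}. A \emph{boundary} is a point at which two of these intervals meet. We write $M$, $F$, $G$ and $B=F+G-1$ for the numbers of channels, fragments, gaps and boundaries.

To serve a request, one lists the gaps in some order and fills them in turn, each from its left end, until the request is met. The point at which the filling stops is the \emph{cut}. Almost surely it is a new boundary. The most recent cut is the \emph{pointer}. A \emph{scan rule} is any way of ordering the gaps that depends measurably on the current partition and pointer, but not on the size of the request. The standard examples are:
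\begin{itemize}
\item the \emph{linear scan} (LS), from left to right;
\item the \emph{circular scan} (CS), in cyclic order, starting with the gap that contains the pointer;
\item the \emph{largest-first scan} (LFS), by decreasing length.
\end{itemize}
Thus every service splits one interval, and every departure merges fragments with the adjacent gaps.

We do not record the size of the waiting request in the state. Given the past it is uniform on $(h,\al]$, so it may be redrawn from this law just before each departure. The partition and the pointer then form a Markov process $(X_t)$, whose transition kernel we denote by $P_t$.

This model was introduced by Coffman, Robert, Simatos, Tarumi and Zussman \cite{C1,C2}. It describes dynamic spectrum access, and also storage allocation with linked lists. The process of channel sizes, without the geometry, goes back to Kipnis and Robert \cite{KR}. Since fragments can be arbitrarily short, it is not obvious that their number stays under control. It is shown in \cite{C1,C2} that its mean is bounded in time for each fixed $\al$, and that a version of Knuth's fifty percent rule \cite{Kn} holds: on average there are about half as many gaps as channels.

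We address two questions that remained. First, the simulations in \cite{C1,C2} indicate that the number of fragments per channel grows linearly in $1/\al$, so that $F$ grows quadratically. Second, the ergodicity result of \cite{C1} relies on returns to the empty spectrum, which requires $\al>1/2$. To our knowledge, neither the quadratic law nor uniqueness of the stationary law for $\al\le1/2$ has been proved.

Our first result is that the quadratic law holds, and that no scan rule avoids it.

\begin{theorem}{\bf (Quadratic law)}\label{quad}
There are absolute constants $c,C>0$ such that for every $\al\le1/2$, every scan rule and every initial state,
\[
\frac{c}{\al^2}\le\liminf_{t\to\infty}\frac1t\int_0^tE F_r\,dr
\le\limsup_{t\to\infty}EF_t\le\frac{C}{\al^2}.
\]
\end{theorem}

The second question is answered by the following theorem.

\begin{theorem}{\bf (Uniqueness and convergence)}\label{erg}
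Let $\al\le1/2$ and let the rule be LS, CS or LFS. There is a unique stationary law $\pi_\al$, and there are $C_\al,\gamma_\al>0$ such that for all states $x$,
\[
\|P_t(x,\cdot)-\pi_\al\|_{TV}\le C_\al\,(1+B(x))\,e^{-\gamma_\al t}.
\]
\end{theorem}

For the linear scan we obtain the exact asymptotics.

\begin{theorem}{\bf (Law of large numbers)}\label{lln}
Let the rule be LS. There is a constant $K\in(0,\infty)$ such that under $\pi_\al$, as $\al\to0$,
\[
\al^2F\to K\ \text{ in }L^1,\qquad \al F/M\to K/2\ \text{ in probability}.
\]
\end{theorem}

The constant $K$ is expressed in (\ref{K}) below through the fixed point of a queue. The simulations in \cite{C1,C2} also suggest that $F$ has Gaussian fluctuations. We do not prove this.

The paper is organized as follows. In Section \ref{pre} we bound the lifetime of a boundary, uniformly over all states. Sections \ref{secquad} and \ref{secerg} contain the proofs of Theorems \ref{quad} and \ref{erg}. Section \ref{seclln} treats the linear scan and proves Theorem \ref{lln}. Section \ref{concl} collects comments and open problems.

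\section{Preliminaries}\label{pre}

Unless indicated otherwise, $c$ and $C$ denote positive absolute constants. Let $N_t$ be the number of requests served during $[0,t]$, and let $R_t$ be the total size of the channels that depart during $[0,t]$. Then $R_t$ has compensator $\int_0^t(1-h_r)\,dr$ and jumps of size at most $\al$. The total size served differs from $R_t$ by at most $\al$.

\begin{lemma}\label{wald}
For every initial state,
\[
\frac{t}{2\al}-1\le EN_t\le\frac{2t}{\al}+4 .
\]
The expected number of requests of size at most $\al/2$ served during $[0,t]$ is at least $EN_t/2-1$.
\end{lemma}

\begin{proof}
The lower bound follows from $\al N_t\ge R_t-\al$ and $ER_t\ge t/2$. For $k\ge2$, the event $\{N_t\ge k-1\}$ is independent of $U_k$. Hence for $f\ge0$,
\[
E\sum_{k=2}^{N_t+1}f(U_k)=EN_t\cdot Ef(U_2).
\]
For $f(u)=u$ the sum is at most $R_t+2\al$, which gives the upper bound. Applied to the process stopped at its $n$-th jump, this also shows that there is no explosion. For the last assertion take $f=1_{(0,\al/2]}$.
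\end{proof}

A boundary dies when its two sides are free at the same time. The next estimate is used in all three theorems.

\begin{prop}\label{life}
For every state and every boundary in it, the remaining lifetime $\tau$ of the boundary satisfies $P(\tau>t)\le2e^{-c\al t}$.
\end{prop}

\begin{proof}
Let $\LL$ be the generator, and put $g=(1-4h/\al)^+$. Fix a channel, and let $\LL'$ be the part of $\LL$ that comes from departures of the other channels. We claim that
\begin{equation}\label{g}
\LL' g\ge-4/\al\quad\text{always},\qquad
\LL' g\ge c_1/\al\quad\text{if }h\ge\al/4 .
\end{equation}
The first bound holds because a departure of size $u$ increases $h$ by at most $u$, and the sizes sum to at most one.

For the second, note that a departure of size $u$ leads to a service with probability $\min(1,u/(\al-h))$. The other channels have total size $m\ge1-\al-h\ge\al-h$. Their departures therefore lead to a service at rate at least
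\[
\max(m/\al,1)\ge\max\big((1-2\al)/\al,\,1\big)\ge1/(3\al).
\]
After this first service the free measure is less than $\al$. With probability $16^{-17}$ the next $17$ requests lie in $(\al/16,\al/8)$. In that case the transition ends with $h\le\al/8$, so that $g\ge1/2$. This proves (\ref{g}).

Let $x$ be the position of the boundary. As a point of the spectrum, $x$ belongs to the interval on the right of the boundary. Define
\[
\phi=\begin{cases}
A(1-h/\al)&\text{if $x$ is free},\\
1+a_1\al g&\text{if $x$ lies in a channel of size at most }\al/2,\\
a_2\al g&\text{if $x$ lies in a larger channel}.
\end{cases}
\]
Here $a_1=2/c_1$, $a_2=4^{-5}/10$ and $A=16(2+5a_1)$, so that $0\le\phi\le A$. We bound $\LL\phi$ from below in each case, applying (\ref{g}) with the channel of $x$ as the fixed channel.

Suppose that $x$ lies in a large channel. If $h\ge\al/4$, then $\phi=0$ and $\LL\phi\ge a_2c_1$. If $h<\al/4$, consider the departure of this channel. With probability at least $4^{-5}$, all requests examined in that transition lie in $(\al/4,\al/2)$. Then $x$ ends either in a small channel, or free with $h<\al/2$, and in both cases $\phi\ge1$. Hence $\LL\phi\ge4^{-5}-5a_2=4^{-5}/2$.

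Suppose that $x$ lies in a small channel. If $h\ge\al/4$, then $\LL\phi\ge a_1c_1-1=1$. If $h<\al/4$, then with probability at least $1/4$ the departure of this channel leads to no service, and leaves $\phi\ge A/4$. Hence $\LL\phi\ge A/16-1-5a_1=1$.

Suppose finally that $x$ is free. A departure of size $u$ lowers $\phi$ by $Au/\al$ if there is no service. A service has probability at most $u/(\al-h)$ and lowers $\phi$ by at most $A(\al-h)/\al$. Hence $\LL\phi\ge-2A/\al$.

Now let $V=1-\al\phi/(8A)\in[1/2,1]$ while the boundary is alive, and $V=0$ afterwards. If $x$ is occupied, the bounds above give $\LL V\le-c\al$. If $x$ is free, the channel on its left departs at rate one and kills the boundary, so $\LL V\le\frac14-\frac12$. Thus $\LL V\le-c\al V$ in all cases, and $P(\tau>t)\le2EV_t\le2e^{-c\al t}$.
\end{proof}

\begin{coro}\label{drift}
For every initial state, $EB_t\le2e^{-c\al t}B_0+C/\al^2$.
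\end{coro}

\begin{proof}
By Lemma \ref{wald}, at most $C/\al$ boundaries are born on average in each unit time interval. Apply Proposition \ref{life} to each of them and to each initial boundary, and sum.
\end{proof}

\section{The quadratic law}\label{secquad}

For the lower bound we balance splits against merges at a fixed length scale. Balances of this kind are used in \cite{MZZ} to study invariant measures of mean-field split-merge chains. The quantity balanced here is the measure of pairs of nearby points with different owners.

\begin{proof}[Proof of Theorem \ref{quad}]
The upper bound follows from Corollary \ref{drift}. Since $F\ge1$, we may assume for the lower bound that $\al\le2^{-13}$. Put
\[
s=32\al^2,\qquad n=EN_t,\qquad I=\int_0^tEF_r\,dr .
\]
Terms $O(1)$ are bounded as $t\to\infty$. Call the set of free points at distance less than $s$ from an end of their gap the \emph{margin}. Each served request of size at most $\al/2$ is of at least one of the following kinds:
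\begin{enumerate}
\item[(i)] its cut lies outside the margin;
\item[(ii)] it takes at least $\al/32$ of the margin;
\item[(iii)] its cut lies in the margin, and it takes less than $\al/32$ of the margin.
\end{enumerate}
We bound the expected number of each kind.

(i) Regard the free set as a single owner. Let $\Phi\in[0,1]$ be the measure of the set of $x\in[0,1-s)$ for which $x$ and $x+s$ have different owners. A service never decreases $\Phi$, and a service of kind (i) increases it by at least $s$. A departure decreases $\Phi$ only through pairs with one point in the departing channel and the other point free. Summed over the channels, such pairs have measure at most $2h\le2\al$. The expected number of services of kind (i) is therefore at most
\[
(1+2\al t)/s\le n/8+O(1),
\]
by Lemma \ref{wald}.

(ii) The departure of a channel with $f$ fragments adds at most $2sf$ to the margin, and a cut adds at most $s$. So the expected total amount of margin taken is at most $\al+2sI+sn$. The expected number of services of kind (ii) is thus at most $1024\,\al(2I+n)+O(1)$.

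(iii) A size is drawn once for each departure and once after each service. The expected number of draws is at most $2n+M_0$. At each draw, the order of the gaps does not depend on the size drawn. Hence the sizes that lead to (iii) form a set of measure at most $\al/32$. A draw that can be at most $\al/2$ has density at most $2/\al$. The expected number of services of kind (iii) is therefore at most $n/8+O(1)$.

By Lemma \ref{wald},
\[
n/2\le n/4+1024\,\al(2I+n)+O(1).
\]
As $1024\,\al\le1/8$, this gives $I\ge2^{-14}n/\al-O(1)\ge2^{-15}t/\al^2-O(1)$.
\end{proof}

\section{Uniqueness of the stationary law}\label{secerg}

We use Harris' theorem in the following form; see \cite{HMS}. Suppose that $V\ge0$ and $P_tV\le Ce^{-\gamma t}V+C'$ for all $t$. Suppose also that for every $R$ there is $\eta>0$ such that
\begin{equation}\label{overlap}
\|P_1(x,\cdot)-P_1(x',\cdot)\|_{TV}\le1-\eta
\qquad\text{whenever }V(x),V(x')\le R.
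\end{equation}
Then there is a unique stationary law, and the total variation distance to it at time $t$ is at most a constant times $(1+V(x))e^{-\gamma't}$, for some $\gamma'>0$.

By Corollary \ref{drift} it remains to prove (\ref{overlap}) for $V=B$. Although the spectrum never empties, we show that it can be steered to a state that looks like a freshly filled empty spectrum. We repeatedly use one observation. As long as there are at most $N$ channels, a prescribed sequence of at most $N$ departures, and no others, occurs during a time interval of length $1/2$ with probability bounded below in terms of $N$.

Call a state \emph{$(N,\sigma)$-clean} if it has at most $N$ intervals, and the gaps and the channels with more than one fragment together have measure at most $\sigma$.

\begin{lemma}\label{clean}
For every scan rule and every $R$ there is $N=N(R,\al)$ such that for all $\sigma>0$,
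\[
\inf_{x:\,B(x)\le R}P_x\big(X_{1/2}\text{ is $(N,\sigma)$-clean}\big)>0 .
\]
\end{lemma}

\begin{proof}
Let $\eps<\al/4$. Call the initial channels \emph{old}, together with the channel that results from the initially waiting request. We let the old channels depart one by one, and no others.

When a later request reaches the head of the queue, let $\ell$ be the length of the first gap in the scan order. We require the size of the request to lie in
\begin{enumerate}
\item[(a)] $(3\eps,4\eps)$, if $h\le3\eps$;
\item[(b)] $(2\eps,3\eps)$, if $h>3\eps$ and $\ell\le2\eps$;
\item[(c)] $(\ell\wedge\al-\eps,\ \ell\wedge\al)$, if $h>3\eps$ and $\ell>2\eps$.
\end{enumerate}
Each requirement has conditional probability $\eps/\al$. We stop when no old channel is left and a request is waiting.

The old channels have at most $2(R+1)$ fragments altogether, and gaps are created or enlarged only when these are released. A request of kind (a) must wait for a departure. One of kind (b) is served at once and destroys a gap. One of kind (c) is served at once inside a single gap. It either reduces a gap longer than $2\eps$ to one shorter than $\eps$, or occupies more than $\al/2$ of the spectrum for the rest of the procedure.

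Consequently the numbers of requests, departures and intervals are bounded by some $N(R,\al)$ that does not depend on $\eps$, and the procedure has probability bounded below. At its end $h<4\eps$, and each channel is a single interval or has size less than $4\eps$. It remains to take $4\eps(N+1)\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
Let $\nu_0$ be the law of the state obtained by filling an empty spectrum from the left with independent requests, until one does not fit. For LS and LFS put $\nu=\nu_0$. For CS let $\nu$ be the law of this state after an independent uniform rotation modulo one.

We claim that for every $N$ there are $\sigma,p>0$ with the following property. For every $(N,\sigma)$-clean state $x$ there is a measure $\nu_x\le\nu$ of mass at least $2/3$ such that
\begin{equation}\label{minor}
P_{1/2}(x,\cdot)\ge p\,\nu_x .
\end{equation}
By Lemma \ref{clean} and averaging, the same statement then holds for $P_1$ on $\{B\le R\}$, with a smaller $p$. Two such measures $\nu_x$ and $\nu_{x'}$ have a common part of mass at least $1/3$, so (\ref{overlap}) follows.

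Let $U_1,U_2,\ldots$ be the coming requests. The law of $U_1$ is within $\sigma/\al$ of the uniform law in total variation.

Consider first LS and LFS. Put $t_j=U_1+\cdots+U_j$, and let the channels of $x$ depart in the order of their leftmost points. Exclude the event that, for some $j$ with $t_{j-1}\le1$, either $U_j\le\sigma$ or $t_j$ is within $\sigma$ of an endpoint of an interval of $x$. Its probability tends to zero with $\sigma$, uniformly in $x$.

We show by induction that the $j$-th request receives $[t_{j-1},t_j)$. At the moment it is served, let $r$ be the leftmost point still held by a channel of $x$, with $r=1$ if there is none. The free set consists of $[t_{j-1},r)$ and a set of measure at most $\sigma$ to the right of $r$. Hence $t_j\le r+\sigma$, and by our exclusion $t_j<r$. The gap $[t_{j-1},r)$ is the leftmost one. It is also the longest one, because $U_j>\sigma$. So the request is placed as asserted.

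Once all channels of $x$ have left, the state is the filling of an empty spectrum by $U_1,U_2,\ldots$. At most $N+1/\sigma$ channels were present at any time. This proves (\ref{minor}) for LS and LFS.

For CS we work modulo one. Choose $i=i(\al)$ such that $U_2+\cdots+U_i$ modulo one is within $1/10$ of uniform in total variation. Let the channels of $x$ depart in the order in which they are first met on going right from the pointer. Then let the first $i$ new channels depart, in order of creation.

Let $t_0$ be the left end of the gap containing the pointer at the moment when the first request is served. It is a function of $x$ and $U_1$, and it is an endpoint of an interval of $x$. Put $t_j=t_0+U_1+\cdots+U_j$. We make the same exclusions as before during the first turn around the circle, for each of the at most $N$ possible values of $t_0$. We also exclude the event that more than $N'$ requests are involved, with $N'$ large.

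The same induction shows that, while the channels of $x$ are leaving, the $j$-th request receives the arc $[t_{j-1},t_j)$. Afterwards the free set is a single arc that starts at the pointer, and each prescribed departure extends it to the right. It does not become the whole circle, since $h<\al\le1/2$ forces $M\ge2$. So the later requests also receive consecutive arcs.

The final state is the filling of an empty spectrum by $U_{i+1},U_{i+2},\ldots$, rotated by $t_i$. The angle $t_i$ is independent of these requests and is within $1/10$ of uniform. For small $\sigma$ and large $N'$ this proves (\ref{minor}).
\end{proof}

\section{The linear scan}\label{seclln}

In this section the rule is LS, and all sizes, including $h$, are measured in units of $\al$. Positions in the spectrum are not rescaled.

Fix $y\in[0,1]$. Call the points of $[1-y,1)$ \emph{high} and the other points \emph{low}. The \emph{type} of a channel is the pair
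\[
(u,z)\in\Delta:=\{0\le z\le u\le1\}
\]
formed by its size and the size of its high part. Let $b$ be the size of the high part of the free set. The linear scan uses low points first. Serving a request of size $q$ therefore changes $(h,b)$ to
\begin{equation}\label{serve}
(h-q,\ b'),\qquad b'=\min(b,h-q),
\end{equation}
and creates a channel of type $(q,b-b')$. The cut is high exactly when $b'<b$. Thus, for each $y$, the types evolve without reference to the fragments.

\subsection*{The limiting queue}
Let $\QQ$ be the compact set of probability measures on $\Delta$ whose first marginal is uniform. Given $Q\in\QQ$, let the \emph{inputs} $(u_k,z_k)$, $k\in\mathbb Z$, be independent with law $Q$. Put $S_0=0$ and $S_k-S_{k-1}=u_k$.

Take an independent stationary renewal process on $\mathbb R$ with spacings uniform on $(0,1]$, and regard the spacings as requests. At step $k$ the $k$-th input is released, and the requests that end in $(S_{k-1},S_k]$ are served according to (\ref{serve}). So $h_k$ is the distance from $S_k$ back to the last renewal point, and
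\[
b_k=\min(b_{k-1}+z_k,\,h_k).
\]
A stationary solution is $b_k=\inf_{j\le k}(h_j+z_{j+1}+\cdots+z_k)$. Let $\Pi_Q$ be the law of $(h_0,b_0)$, and let $TQ$ be the mean counting measure of the types created at one step. Then $TQ\in\QQ$, and $z$ has the same mean under $Q$ and $TQ$.

We need two properties of this queue.

First, it forgets its initial state, uniformly in that state and in $Q$. Indeed, run two copies with the same inputs. Since the spacings have a density, the renewal processes can be coupled to agree beyond a point whose law is tight, uniformly in the delays \cite{Li}. From then on the $h_k$ agree, while $|b_k-b_k'|$ is nonincreasing and at most $h_k$. Moreover $\liminf h_k=0$, and the law of $(h_k)$ does not depend on $Q$.

Second, over a fixed number of steps, small changes of the inputs and of $b$ change the outcome only slightly, except on an event of small probability. This holds because $S_k$ has a bounded density for $k\ge1$, so that it is unlikely to be close to a renewal point. It also applies to the events $\{b'<b\}=\{q>h-b\}$, apart from the one for the initially waiting request, because the sizes $q$ have a bounded density.

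In particular $\Pi_Q$, $TQ$ and $TQ(z>0)$ are continuous functions of $Q\in\QQ$.

Let $d(Q,Q')\le1$ be the minimum of $E|z-z'|$ over couplings of $Q$ and $Q'$ in which $u=u'$. The next lemma rests on the cancellation of discrepancies of opposite signs, a standard device for particle systems and tandem queues; see \cite{Lig,MP}.

\begin{lemma}\label{contr}
If $z$ has the same mean under $Q,Q'\in\QQ$, and $d=d(Q,Q')$, then
\[
d(TQ,TQ')\le d-d^4/6 .
\]
\end{lemma}

\begin{proof}
Run the two stationary queues with optimally coupled inputs and the same renewal process. Put $\zeta=z_1-z_1'$ and $\beta_k=b_k-b_k'$.

At step one the quantity $b_0+z_1$ is divided among the new channels and $b_1$, and each share is a nondecreasing function of it. So the absolute discrepancies of the new channels sum to $|\beta_0+\zeta|-|\beta_1|$. By stationarity,
\[
d(TQ,TQ')\le d-E\big[\,|\beta_0|+|\zeta|-|\beta_0+\zeta|\,\big].
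\]
The bracket is at least $2|\beta_0||\zeta|1_{\{\beta_0\zeta<0\}}$. Since $\zeta$ is independent of $\beta_0$ and $E\zeta^+=E\zeta^-=d/2$, its mean is at least $d\,E|\beta_0|$.

Given the inputs, no request is served at step one with probability $(1-u_1)^2$, and in that case $\beta_1=\beta_0+\zeta$. Therefore
\[
2E|\beta_0|=E|\beta_0|+E|\beta_1|\ge E\big[|\zeta|(1-u_1)^2\big]\ge\int_0^dv^2\,dv=d^3/3 .
\]
The last inequality uses $|\zeta|\le1$ and the uniformity of $u_1$.
\end{proof}

We return to the process $(X_t)$. Let $\mu^y$ be $\al/2$ times the counting measure of the types of the channels present. We compare measures in the bounded Lipschitz norm.

\begin{prop}\label{mf}
For each $y\in[0,1]$ there is a unique $Q_y\in\QQ$ with $TQ_y=Q_y$ and $\int z\,dQ_y=y/2$, and it depends continuously on $y$. The function $\kappa(y)=Q_y(z>0)$ is a continuous distribution function on $[0,1]$. Put
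\[
\delta=1\wedge\sup_y\|\mu^y-Q_y\| .
\]
As $\al\to0$, the following limits hold in probability.

(a) Under $\pi_\al$, $\delta\to0$.

(b) Suppose that $\delta(X_0)\to0$, and use thresholds $y_\al\to y$. Then for each $t$, $\sup_{r\le t}\delta(X_r)\to0$. The number of high cuts made during $[0,t]$, multiplied by $\al/2$, tends to $t\kappa(y)$. For continuous $f$,
\[
\int_0^tf(h_r,b_r)\,dr\to t\,\Pi_{Q_y}(f).
\]
\end{prop}

\begin{proof}
We use the usual averaging method for fast variables; cf.\ \cite{Ku}. Fix $y_\al\to y$ and write $\mu_t$ for $\mu^{y_\al}(X_t)$. In case (a) let time run over all of $\mathbb R$. In both cases $\al M_0$ is tight; in case (a) this is because $EM=EN_1\le C/\al$.

The martingale part of $R_t$, in the original units, has variance at most $\al t$. Hence $R_t\to t$. By the law of large numbers for the requests, $\al N_t/2\to t$, and the sizes served in any fixed time interval are asymptotically uniformly distributed. For continuous $f$ on $\Delta$,
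\begin{equation}\label{evol}
\mu_t(f)=\mu_0(f)-\int_0^t\mu_r(f)\,dr
+\frac\al2\sum_{\text{created in }[0,t]}f(\text{type})+o(1),
\end{equation}
where the error is the martingale of the departures. It follows that the processes $(\mu_t)$ are tight and have continuous limits $(Q(t))$. The first marginal $m_t$ of a limit solves $\dot m_t=\mathrm{Leb}-m_t$. By stationarity in case (a), and by the initial condition in case (b), $m_t=\mathrm{Leb}$. Thus $Q(t)\in\QQ$. Also $\int z\,dQ(t)=y/2$, since all but at most $\al$ of the high part of the spectrum is occupied.

Group the departures into blocks of $L$. Given the past, the $L$ departing types are, up to an error $o(1)$ in total variation, independent samples from the normalized current measure $\mu_t$. The holding times are $(1+o(1))\al/2$ times independent standard exponential variables.

By the two properties of the limiting queue, the conditional mean of the contribution of a block to the sum in (\ref{evol}) is $L\,TQ(t)(f)$, up to an error that is $o(L)$ when first $\al\to0$ and then $L\to\infty$. For fixed $L$ the contributions have bounded variances, so the law of large numbers for martingales applies. We conclude that
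\begin{equation}\label{ode}
\dot Q(t)=TQ(t)-Q(t).
\end{equation}
In the same way, the rescaled number of high cuts tends to $\int_0^tTQ(r)(z>0)\,dr$, and the integral in (b) tends to $\int_0^t\Pi_{Q(r)}(f)\,dr$.

A solution of (\ref{ode}) on $\mathbb R$ satisfies $Q(t)=\int_0^\infty e^{-r}\,TQ(t-r)\,dr$. Take two such solutions with mean $y/2$, and let $D$ be the supremum over $t$ of their distance $d$. The distance is jointly convex, and $v\mapsto v-v^4/6$ is increasing on $[0,1]$. Lemma \ref{contr} therefore gives $D\le D-D^4/6$, so $D=0$.

A solution on $\mathbb R$ exists by case (a), and we have shown that it is unique. It coincides with its time shifts, so it is a constant $Q_y$. The same argument shows that a solution started at $Q_y$ stays there. Continuity of $Q_y$ follows from uniqueness and compactness. Continuity of $\kappa$ follows from $\kappa(y)=TQ_y(z>0)$. The function $\kappa$ is nondecreasing because it is the limiting proportion of high cuts, and clearly $\kappa(0)=0$ and $\kappa(1)=1$.

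Finally, $\|\mu^y-\mu^{y'}\|\le|y-y'|/2$ in every state. So convergence for each $y$ implies convergence uniformly in $y$.
\end{proof}

\subsection*{Following a boundary}
Consider one side of a boundary at $1-y$, that is, the point $1-y$ or the points immediately to its left. Once this side is free, it is almost surely taken by the first request whose cut is high.

This leads to a Markov kernel $\mathsf P_y$ on $\Delta$, for $0<y<1$. Given a type $\xi$, start the limiting queue from $\Pi_{Q_y}$, release an input of type $\xi$, and continue with independent inputs of law $Q_y$. The next type is that of the first channel created with a high cut. Let $W$ be the number of steps completed before the step at which this channel is created.

Until that step all high input accumulates in $b\le1$. Hence $W$ has exponential tails, uniformly in $\xi$ and locally uniformly in $y$. By the continuity properties of the queue, $\mathsf P_y(\xi,\cdot)$ and $E_\xi W$ are jointly continuous in $(y,\xi)$.

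\begin{lemma}\label{doeb}
For $0<y<1$ the kernel $\mathsf P_y$ has a unique invariant law $\lambda_y$.
\end{lemma}

\begin{proof}
We verify Doeblin's condition for $\mathsf P_y^2$. Let $\eta=\min(y,1-y)/4$. Under $Q_y$, each of the events $\{z\ge\eta\}$ and $\{u-z\ge\eta\}$ has probability at least $\eta$.

Start from any $\xi$. With probability bounded below, the input after $\xi$ has $z\ge\eta$, and all spacings that meet $[0,2]$ are shorter than $\eta/20$. Then a high cut is made within two steps, and the next type has size at most $\eta/20$.

Now start from a type $\xi$ of size at most $\eta/20$. With probability bounded below, the following events all occur:
\begin{itemize}
\item the input before $\xi$ has $z\ge\eta$, and the input after $\xi$ has $u-z\ge\eta$;
\item $h_0\in(\eta/8,\eta/4)$, and the waiting request has size in $(\eta/3,\eta/2)$.
\end{itemize}
Then $b_0=h_0$, and the release of $\xi$ leads to no service. At the next step the waiting request is served from the low part. This leaves a low free part of size $\ell\in[\eta/2,2]$ and a high free part of size at least $\eta/8$.

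The remaining requests are independent of all this, and their renewal density is bounded below on $(0,2]$. Hence the size $u$ and the overshoot $z$ of the request that straddles level $\ell$ have a joint density bounded below on $\{0<z<u<\eta/8\}$. Such a request fits, and it is the first one with a high cut.
\end{proof}

Put $w(y)=\int E_\xi W\,\lambda_y(d\xi)$. This is positive, and by Lemma \ref{doeb} and compactness it is continuous on $(0,1)$. The constant in Theorem \ref{lln} is
\begin{equation}\label{K}
K=2\int_0^1\frac{d\kappa(y)}{w(y)} .
\end{equation}

Fix $H<\infty$. For a state $x$ define
\[
e_\al(x)=\al\,E_x\int_0^{H/\al}\delta(X_t)\,dt .
\]

\begin{lemma}\label{expo}
Let $\al\to0$, and take initial states $x_\al$ with $e_\al(x_\al)\to0$. Suppose that $x_\al$ has two boundaries whose positions tend to $1-y$ and $1-y'$, where $y,y'\in(0,1)$ are distinct. Then their remaining lifetimes satisfy
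\[
P(\al\tau>t,\ \al\tau'>t')\to e^{-w(y)t-w(y')t'},\qquad 0\le t,t'\le H .
\]
The corresponding statement for a single boundary also holds.
\end{lemma}

\begin{proof}
1) Follow one side of the first boundary, continuing after the boundary has died. It alternates between occupied periods, which are standard exponential, and free periods. A free period ends at the latest when more than one unit of high mass has been released. High mass is released at mean rate at least $y/(2\al)$, in portions of size at most one. So the free periods, divided by $\al$, have exponential tails, uniformly over all states.

The side is released at rate at most one. Since $e_\al(x_\al)\to0$, all but $o(1/\al)$ of its releases up to time $H/\al$, in expectation, take place in states with $\delta=o(1)$. By Proposition \ref{mf}(b), the same is true of the starting points of its occupied periods. Call the periods with such a starting point \emph{regular}.

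Let $\xi_k$ be the type of the $k$-th channel that holds the side. A regular period ends at rate one. By the last assertion of Proposition \ref{mf}(b), the law of $(h,b)$ at its end is therefore asymptotically $\Pi_{Q_y}$. Hence, given the past at the start of a regular period, the law of $\xi_{k+1}$ is asymptotically $\mathsf P_y(\xi_k,\cdot)$, and the next free period has mean $(\al/2)(E_{\xi_k}W+o(1))$.

By the law of large numbers for martingales, the averages of $f(\xi_{k+1})-\mathsf P_yf(\xi_k)$ tend to zero for continuous $f$. So every limit of the empirical law of the $\xi_k$ is invariant for $\mathsf P_y$, and equals $\lambda_y$ by Lemma \ref{doeb}. There are $(1+o(1))t/\al$ periods of each kind up to time $t/\al$. Consequently
\begin{equation}\label{occ}
\text{the time that the side spends free during }[0,t/\al]\ \to\ t\,w(y)/2
\end{equation}
in probability. The same holds for the other three sides, with $y'$ in place of $y$ for the second boundary.

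2) Take one side of each boundary. We show that the time up to $H/\al$ during which both are free tends to zero in mean. They acquire a common owner only when one is free and the channel of the other departs. By the tail bound in 1), this happens $O(1)$ times on average.

Suppose that they share a channel in a regular period. We claim that they are separated within two releases, with probability bounded below. Let $\eta=\min(y,y',|y-y'|)/4$. As in the proof of Lemma \ref{doeb}, with probability bounded below the first release separates them or puts them in a channel of size at most $\eta/20$.

At the second release, with probability bounded below, we have $h<\eta/20$, the waiting request and those examined at the next step have sizes in $(\eta/10,\eta/5)$, and the next departing channel has mass at least $\eta$ between the two positions. The left point is then taken by a request that is too small to reach the right point. This proves the claim.

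It follows that the expected number of common free periods is $O(1)+o(1/\al)$. Each has mean length $O(\al)$, which proves the assertion of 2).

3) A living boundary dies at rate one while one of its sides is free, and at rate zero otherwise. Two boundaries can die together only while a side of each is free. Consider the first time at which either the first boundary dies before $t/\al$ or the second dies before $t'/\al$. By (\ref{occ}) and 2), up to this time its compensator at time $r/\al$ is
\[
w(y)(r\wedge t)+w(y')(r\wedge t')+o(1),
\]
uniformly in $r\le H$ and in probability. Convergence of the compensators to a deterministic continuous function gives the asserted survival probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
Run the stationary process, and consider the cuts made during $[-H/\al,0]$. Let $n$ be their number. All moments of $\al^2n$ are bounded, since this is true of $\al R_{H/\al}$ and the requests form a renewal process.

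Let the $i$-th cut have position $1-y_i$ and age $a_i$ at time zero. Let $I_i$ be the indicator that its boundary is then alive, and put $p_i=\exp(-\al\,w(y_i)a_i)$. By Proposition \ref{mf}, applied to each unit time interval,
\begin{equation}\label{mean}
\al^2\sum_ip_i\to K_H:=2\int_0^1\!\!\int_0^He^{-w(y)r}\,dr\,d\kappa(y)
\qquad\text{in }L^1 .
\end{equation}

We next show that
\begin{equation}\label{var}
\al^4E\Big(\sum_i(I_i-p_i)\Big)^2\to0 .
\end{equation}
Let $x_j$ be the state at the end of the transition in which cut $j$ is made. By the Markov property, the Cauchy--Schwarz inequality and Proposition \ref{mf}(a),
\[
\al^4E\sum_{i<j}e_\al(x_j)\le
E\Big[(\al^2n)^2\,\al\int_{-H/\al}^{H/\al}\delta(X_t)\,dt\Big]\to0 .
\]
Since $\kappa$ is continuous, the pairs $i<j$ for which $y_i$ and $y_j$ are close to each other, or for which one of them is close to $0$ or $1$, form an arbitrarily small proportion of all pairs. For the other pairs, condition on the history up to $x_j$ and apply Lemma \ref{expo}. The conditional means of $I_j-p_j$ and of $I_i(I_j-p_j)$ both tend to zero, and $p_i$ is determined by that history. The diagonal terms are negligible, so (\ref{var}) follows.

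By Proposition \ref{life} and Corollary \ref{drift}, the expected number of boundaries older than $H/\al$ is at most $Ce^{-cH}/\al^2$. Also $K_H\le C$ by Corollary \ref{drift}, and $K_H\uparrow K$. Letting $H\to\infty$ in (\ref{mean}) and (\ref{var}), we get $\al^2B\to K$ in $L^1$.

Boundaries die at total rate at least $2G-2$ and are born at mean rate $EN_1\le C/\al$. Hence $EG\le C/\al$, and $\al^2F=\al^2(B+1-G)\to K$ in $L^1$. Finally, $\al M\to2$ in probability by Proposition \ref{mf}(a).
\end{proof}

\section{Concluding remarks}\label{concl}

\noindent
1) We have proved a law of large numbers only for the linear scan. The reduction (\ref{serve}) to a monotone system has no evident analogue for the other two rules. For the circular scan, rotation symmetry suggests that $w$ should be constant. Its value should then be the mean free measure divided by the mean size of a request, which is $(\al/3)/(\al/2)=2/3$. This heuristic and (\ref{K}) lead to the following conjecture.

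\begin{conjecture}
For the circular scan, $\al^2F\to3$ in probability under $\pi_\al$.
\end{conjecture}

\noindent
2) The Gaussian fluctuations of $F$ observed in \cite{C1,C2} remain unproved, even for the linear scan. We expect them to be of order $1/\al$. A proof along our lines would need the death rates of boundaries to relative precision $o(\al)$, which the averaging argument of Section \ref{seclln} does not provide.

\medskip\noindent
3) By Corollary \ref{drift}, excess boundaries disappear on the time scale $1/\al$. By Lemma \ref{wald} and Theorem \ref{quad}, a freshly filled spectrum needs a time at least of this order, that is, order $\al^{-2}$ departures, before $EF$ reaches its stationary order. The rate $\gamma_\al$ given by our proof of Theorem \ref{erg} is far smaller than $\al$. We do not know the mixing time in total variation.

\medskip\noindent
4) The upper bound in Theorem \ref{quad} holds, with the same proof, for rules that order the gaps after seeing the size of the request. The lower bound uses the absence of this information in the estimate of kind (iii). It would be interesting to know how small $F$ can be made by a rule that chooses a set of gaps whose total length nearly matches the request.

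\end{document}
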